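# Identification and Efficient Estimation in the Self-Controlled Case Series with Event-Dependent Exposures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-controlled case series estimates exposure effects from cases alone while controlling for unobserved baseline confounding. Its standard analysis is invalid when the outcome alters or ends later exposure, as death does. The established correction applies to transient point exposures with a parametric age effect, and it has not been known in general what such data identify or how precisely. We answer both questions for a rare outcome, an arbitrary bounded exposure process and an unspecified age effect, in discrete or continuous time. A martingale condition describes the identified set exactly. The semiparametric information is the squared distance from the exposure process to the sums of a trend and a martingale. We construct an estimator that attains this bound without smoothness, Markov or stationarity assumptions. The proofs show that exchanging the early histories of two cases yields identities that carry all the information in the data. For a binary exposure, identification fails in only one degenerate situation, so even a permanent effect can be estimated.

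## 1 Introduction

The self-controlled case series (Farrington, 1995) is a principal tool of vaccine and drug safety research. It samples only people who had the outcome, and it eliminates confounders that multiply a person's hazard by a constant. The standard analysis conditions on each case's exposure over the whole observation period. Farrington and Whitaker (2006) showed that the effect of age can then be left unspecified.

That conditioning requires the outcome to have no influence on later exposure. The requirement often fails for serious outcomes. A stroke postpones vaccination, a bleed ends a prescription, and death ends exposure altogether.

Farrington, Whitaker and Hocine (2009) derived unbiased estimating equations for this situation, for rare nonrecurrent events and transient point exposures. They reweighted events to mimic a world without further exposure, and they studied efficiency in special cases. Kuhnert et al. (2011) treated multidose vaccines and death, and Ghebremichael-Weldeselassie et al. (2022) adapted the estimating equations to COVID-19 vaccines. These methods model age parametrically and compare each risk period with the time that follows it. To our knowledge, three questions have remained open:

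- (a) For which exposure processes is the effect identified when neither the age effect nor post-event exposure is modeled?
- (b) How much information about the effect do the cases contain?
- (c) Can an estimator recover all of it without a model for the exposure process?

We answer all three. Several ingredients have precedents. Wang et al. (2011), building on Suissa (1995), used future cases as controls for exposure trends. Denz et al. (2026) cancel time effects by matching pairs of individuals. With finitely many time points, our identities reduce to the sequential moment restrictions for multiplicative panel models of Chamberlain (1992) and Wooldridge (1997). Efficiency under such restrictions was studied by Chamberlain (1992), Hahn (1997) and Ai and Chen (2012), and for nonlinear panels with feedback by Bonhomme, Dano and Graham (2025). Those results concern a fixed finite number of periods. Here time may be continuous, the age effect is an arbitrary measure, and each history is seen only up to one random time.

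Section 2 derives the distribution of a case from counterfactual assumptions. Section 3 introduces the identities, and Section 4 uses them to answer (a)–(c). Section 5 works out the consequences for several kinds of exposure, and Section 6 discusses practice and limitations. Proofs are in the appendices.

## 2 Data Generating Process

### 2.1 Notation

Subjects are followed over a common period $[0,\tau]$ of age or calendar time. Let $T$ be the event time. Let $A=(A_t)$ be the path that would be recorded if the event were prevented. It takes values in a Euclidean space, is right-continuous with left limits, and may include covariates as well as exposures. We write $\bar A_t$ for the path stopped at $t$.

The investigator specifies a bounded Borel summary
$$X_t=x(t,\bar A_t)\in\mathbb R^d .$$
Its components may be risk period indicators, doses, lags, cumulative exposures, or interactions with covariates. The data on a case are $O=(T,\bar A_T)$, and we abbreviate $X=X_T$.

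Let $V$ denote unobserved baseline confounders. Let $U$ denote other unobserved causes of the event, which may vary over time. Let $T^a$ be the counterfactual event time under the path $a$.

### 2.2 Assumptions

$$\textbf{Consistency: } T=T^A,\text{ and the recorded path equals } A \text{ on }[0,T].\tag{1}$$

$$\textbf{Exchangeability: } A \text{ is independent of } (U,\{T^a\}) \text{ given } V.\tag{2}$$

Assumption (2) concerns the event-free path. What is recorded after $T$ may depend on the event in any way, or may not exist.

$$\textbf{Multiplicative Hazard: } \Pr(T^a\in dt\mid T^a\ge t,V,U)=\epsilon\,\kappa_t(V,U)\,e^{\beta'x(t,\bar a_t)}\Lambda_0(dt).\tag{3}$$

The estimand is $\beta$. The age effect $\Lambda_0$ is any nonzero finite measure, so discrete time is included.

$$\textbf{Stable Confounding: } E\{\kappa_t(V,U)\mid V\}=\alpha(V)\text{ for all }t,\quad E\alpha(V)>0.\tag{4}$$

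$$\textbf{Rare Outcome: } \kappa \text{ is bounded and } \epsilon\to0.\tag{5}$$

Assumption (4) is the usual case series requirement that baseline confounders act through a constant factor. In (5) the outcome is rare within levels of the unobserved causes. Shahn, Hernán and Robins (2023) showed for the case-crossover design that marginal rarity is not enough.

### 2.3 The distribution of a case

Under (1)–(3), the conditional probability of an event in $dt$ is the hazard times a survival probability lying in $[1-C\epsilon,1]$. Drop this factor, and average over $U$ and $V$ using (2) and (4). The distribution of a case becomes $P=P_{\beta,\Lambda,\nu}$, defined by
$$E\,h(O)=\iint h(t,\bar a_t)\,e^{\beta'x(t,\bar a_t)}\,\nu(da)\,\Lambda(dt).\tag{6}$$
Here $\nu$ is the distribution of $A$ weighted by $\alpha(V)$, and $\Lambda$ is the multiple of $\Lambda_0$ that gives total mass one.

The exact distribution of a case has density $1+O(\epsilon)$ with respect to (6). Their squared Hellinger distance is therefore $O(\epsilon^2)$, and samples of $n$ cases from the two are asymptotically indistinguishable if $n\epsilon^2\to0$. From now on we work in model (6), with $\Lambda$ and $\nu$ unrestricted.

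We write $E$ for expectation under $P$ and $E_\nu$ for expectation over paths. A process is *adapted* if it is a Borel function of $(t,\bar A_t)$. For a bounded function $\xi$ of the whole path, put
$$M^\xi_t=E_\nu(\xi\mid\bar A_t).$$
We call a bounded adapted process a *martingale* if it equals some $M^\xi$ almost everywhere under $\Lambda\otimes\nu$.

## 3 Exchanging the Histories of Two Cases

Fix times $u<v$. Take one case with an event in $[u,v)$ and another with an event in $[v,\tau]$. Both histories are observed through $u$. Once the effect of exposure at the two event times is removed by weighting, neither history is more likely to belong to the earlier case.

To state this, let $O_1,O_2$ be independent cases with exposures $X_{(1)},X_{(2)}$ at their events. For a Borel set $C$ of paths, define
$$m_{uvC}(b)=E\Big[e^{-b'(X_{(1)}+X_{(2)})}\,1\{u\le T_1<v\le T_2\}\,\big\{1_C(\bar A_{1u})-1_C(\bar A_{2u})\big\}\Big].\tag{7}$$
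Weighting by $e^{-\beta'X}$ turns (6) into the product measure $\Lambda\otimes\nu$. Hence
$$m_{uvC}(\beta)=\Lambda[u,v)\,\Lambda[v,\tau]\,\{\nu(\bar A_u\in C)-\nu(\bar A_u\in C)\}=0.\tag{8}$$
The age effect and the exposure distribution cancel exactly, however wide the intervals are.

Countably many of these identities will suffice. Fix a countable algebra $\mathcal C$ that generates the Borel sets of paths. An example is the algebra generated by rational thresholds on the coordinates at rational times and at $\tau$. Call a countable set $\mathcal U$ of times *rich* if it meets every interval of positive $\Lambda$-measure, including intervals that consist of one point.

## 4 Identification and Efficiency

### 4.1 The identified set

Call $b$ *compatible* with $P$ if $P=P_{b,\Lambda^*,\nu^*}$ for some $\Lambda^*$ and $\nu^*$.

**Theorem 1.** *Let $P=P_{\beta,\Lambda,\nu}$ and let $\mathcal U$ be rich. For $b\in\mathbb R^d$ the following are equivalent.*

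*(i) $b$ is compatible with $P$.*

*(ii) $m_{uvC}(b)=0$ for all $u<v$ in $\mathcal U$ and all $C\in\mathcal C$.*

*(iii) The process $e^{(\beta-b)'X_t}/E_\nu e^{(\beta-b)'X_t}$ is a martingale.*

Identification thus comes from changes in exposure that the recorded past can partly predict. The scheduled end of a risk period is one source of such changes, but any other will do.

### 4.2 The information bound

Let $\mathcal T$ be the closure in $L^2(P)$ of the functions $a(T)+M^\xi_T$, with $a$ and $\xi$ bounded. Writing $\Pi$ for componentwise orthogonal projection, define
$$S=X-\Pi(X\mid\mathcal T),\qquad \mathcal I=E(SS').$$
Equivalently, for $y\in\mathbb R^d$,
$$y'\mathcal Iy=\inf_{a,\xi}\int E_\nu\Big[e^{\beta'X_t}\big\{y'X_t-a(t)-M^\xi_t\big\}^2\Big]\Lambda(dt).\tag{9}$$

The influence function of the sample version of (7) at $\beta$ is
$$\psi_{uvC}(O)=e^{-\beta'X}\,g_{uv}(T)\,\{1_C(\bar A_u)-\nu(\bar A_u\in C)\},\tag{10}$$
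where
$$g_{uv}=\Lambda[v,\tau]\,1_{[u,v)}-\Lambda[u,v)\,1_{[v,\tau]}.$$
It is a function of $O$ because $g_{uv}(T)=0$ when $T<u$.

**Theorem 2.** *(i) For any rich $\mathcal U$, the closed linear span of $\{\psi_{uvC}:u<v\text{ in }\mathcal U,\ C\in\mathcal C\}$ is $\mathcal T^\perp$.*

*(ii) If $\mathcal I$ is nonsingular, the limit distribution of every regular estimator of $\beta$ is the convolution of $N(0,\mathcal I^{-1})$ with another distribution.*

*(iii) $y'\mathcal Iy=0$ if and only if $y'(X_t-E_\nu X_t)$ is a martingale. If this holds for some $y\neq0$, then $\beta$ has no regular root-$n$ estimator.*

Part (i) says that comparing cases in pairs loses no information. Recording post-event exposure does not improve the bound if its conditional distribution given $O$ is unrestricted. That distribution can be held fixed in all the submodels used to prove (ii) and (iii).

### 4.3 An estimator that attains the bound

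Suppose $\beta$ lies in a known compact convex set $B$, and choose an integer $K$. The estimator is computed in four steps.

**Step 1: choose the comparisons.** Set aside $K+1$ cases, with event times $T_1^*,\dots,T_{K+1}^*$. Enumerate $\mathcal C=\{C_1,C_2,\dots\}$, and list the triples $(i,j,l)$ with $i<j$ in increasing order of $j+l$. The $k$th triple has $j\le k+1$. It defines the $k$th comparison by
$$u=\min(T_i^*,T_j^*),\qquad v=\max(T_i^*,T_j^*),\qquad C=C_l.$$
If $u=v$, the comparison is identically zero.

**Step 2: compute the sample identities.** Let $\mathbb P_n$ denote the average over the remaining $n$ cases. For the $k$th comparison put $f=1_C(\bar A_u)$, $J_1=1\{u\le T<v\}$ and $J_2=1\{T\ge v\}$. For $r=1,2$, let
$$\hat\mu_r(b)=\mathbb P_n(e^{-b'X}J_r),\qquad \hat\phi_r(b)=\mathbb P_n(e^{-b'X}J_rf),$$
and let $\hat m_k=\hat\phi_1\hat\mu_2-\hat\mu_1\hat\phi_2$.

**Step 3: compute a pilot estimate.** Let $\tilde\beta$ minimize $\sum_{k\le K}2^{-k}\hat m_k(b)^2$ over $B$.

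**Step 4: update once.** With all averages evaluated at $\tilde\beta$, put
$$\hat\psi_k=e^{-\tilde\beta'X}\big\{J_1(f\hat\mu_2-\hat\phi_2)-J_2(f\hat\mu_1-\hat\phi_1)\big\}.$$
Stack the first $K$ components into vectors $\hat\psi$ and $\hat m$, and compute
$$\hat\Sigma=\mathbb P_n\hat\psi\hat\psi',\qquad \hat D=\mathbb P_n\hat\psi X',\qquad \hat W=(\hat\Sigma+K^{-1}\mathrm{Id})^{-1}\hat D,\qquad \hat{\mathcal I}=\hat D'\hat W.$$
The estimator is
$$\hat\beta=\tilde\beta+\hat{\mathcal I}^{-1}\hat W'\hat m(\tilde\beta),\tag{11}$$
with $\hat\beta=\tilde\beta$ if $\hat{\mathcal I}$ is singular.

The last step is a ridge regression of $X$ on the estimated influence functions. Regularized weighting of many moments follows Carrasco and Florens (2000).

**Theorem 3.** *Suppose that $\beta$ is the only compatible value in $B$ and that $\mathcal I$ is nonsingular. If $K\to\infty$ and $K^6/n\to0$, then*
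$$\sqrt n(\hat\beta-\beta)=\mathcal I^{-1}\sqrt n\,\mathbb P_nS+o_p(1)\ \rightsquigarrow\ N(0,\mathcal I^{-1}),\qquad \hat{\mathcal I}\overset{p}{\to}\mathcal I.$$
*The estimator is regular, and hence semiparametrically efficient.*

Neither hypothesis on $P$ can be dropped. Consistent estimation requires the first, and by Theorem 2 regular estimation requires the second. One sequence $K$ works for every $\Lambda$ and $\nu$.

## 5 Analysis of Selected Exposure Processes

### 5.1 Binary and cumulative exposures

Let $X_t\in\{0,1\}$. Call the exposure *frozen* if, outside a $\Lambda$-null set of times, the following hold under $\nu$ for all $s<t$:

- if $X_s$ is not almost surely constant, then $X_t=X_s$ almost surely;
- if $X_s$ is almost surely constant, then $X_t$ is independent of $\bar A_s$.

In words, everyone shares one schedule up to some time. Exposure is then drawn independently of the recorded past and never changes again. Either phase may be absent.

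**Corollary 1.** *If a binary exposure is frozen, every $b$ is compatible and $\mathcal I=0$. Otherwise $\beta$ is identified, $\mathcal I>0$, and Theorem 3 applies.*

Exposures with more levels can behave differently. Suppose that $X_t$ is the running total of finitely many independent bounded doses, given at fixed times, and that nothing else is recorded. Then condition (iii) of Theorem 1 holds for every $b$. The cases say nothing about $\beta$, although exposure varies both within and between subjects.

### 5.2 The cost of event dependence at the null

At $\beta=0$, the event time has distribution $\Lambda$ and is independent of the path. Define the excess of current exposure over its forecast at a later event time,
$$Z_t=X_t-\frac{1}{\Lambda(t,\tau]}\int_{(t,\tau]}E_\nu(X_s\mid\bar A_t)\,\Lambda(ds),\qquad Z_t^\circ=Z_t-E_\nu Z_t.$$

**Proposition 1.** *If $\beta=0$ and $\Lambda$ has no atoms, then*
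$$S=Z_T^\circ-\int_0^T Z_t^\circ\,\frac{\Lambda(dt)}{\Lambda[t,\tau]},\qquad \mathcal I=\int \mathrm{Var}_\nu(Z_t)\,\Lambda(dt).$$

This is the efficient score of a Cox model for the cases alone, with $Z_t$ as the covariate.

If the whole event-free path were observed, as the standard design assumes, the nuisance scores would be $a(T)+\xi(A)$. For scalar exposure the information at the null would be
$$\mathcal I_{\rm full}=\mathrm{Var}(X)-\mathrm{Var}\{E(X\mid T)\}-\mathrm{Var}\{E(X\mid A)\}.$$
We compare the two in examples with $\Lambda$ uniform on $[0,1]$ and $A=X$.

*A permanent exposure.* Let $X_t=1\{G\le t\}$, with $G$ uniform on $[0,1]$. No time follows the risk period, so a comparison with later unexposed time is impossible. Nevertheless $Z_t=-\tfrac12 1\{G>t\}$, and
$$\mathcal I=\int_0^1\frac{t(1-t)}4\,dt=\frac1{24},\qquad \mathcal I_{\rm full}=\frac14-\frac1{12}-\frac1{12}=\frac1{12}.$$
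Exactly half of the information remains.

*An intermittent exposure.* Let $X_t$ be a stationary two-state Markov chain with prevalence $p$ and autocorrelation $e^{-\rho|t-s|}$. Then
$$\mathcal I=p(1-p)\int_0^1\Big(1-\frac{1-e^{-\rho s}}{\rho s}\Big)^2ds,\qquad \mathcal I_{\rm full}=p(1-p)\Big\{1-\frac{2(\rho-1+e^{-\rho})}{\rho^2}\Big\}.$$
The ratio tends to one as $\rho\to\infty$ and is asymptotic to $\rho/4$ as $\rho\to0$. Event dependence costs little when exposure switches quickly. It costs almost everything when switches are rare and unpredictable.

### 5.3 Discrete time

Suppose that $\Lambda$ has masses $\lambda_t>0$ at $t=1,\dots,N$. Put $w_t=\lambda_te^{\beta'X_t}$ and $E_t=E_\nu(\cdot\mid\bar A_t)$. For a bounded adapted scalar process $Y$, start from $c_N=w_N$ and $r_N=Y_N$, and define backwards
$$\gamma_t=\{E_t(1/c_{t+1})\}^{-1},\qquad c_t=w_t+\gamma_t,\qquad r_t=\frac{w_tY_t+\gamma_tE_tr_{t+1}}{c_t}.$$
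Set
$$Q(Y)=\sum_{t<N}E_\nu\Big\{\frac{w_t\gamma_t}{c_t}(Y_t-E_tr_{t+1})^2\Big\}.$$

**Proposition 2.** *For every $\beta$, we have $y'\mathcal Iy=\min_{a\in\mathbb R^N}Q(y'X-a)$.*

The bound thus reduces to a least squares problem in $N$ unknowns. The recursion is the counterpart in our model of Chamberlain's (1992) sequential orthogonalization.

## 6 Discussion

We have determined what a case series can reveal when nothing is assumed about age effects, exposure dynamics, or exposure after the event. Two findings bear directly on practice.

First, the risk period need not end. Permanent effects and continuous doses can be studied, subject to the conditions in Theorems 1 and 2.

Second, information comes from predictable changes in exposure. It can therefore help to record variables that forecast exposure, such as appointment dates and prescription lengths. They must satisfy (2), and any effect they have on the hazard must be captured by (3) and (4).

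The results retain the substantive assumptions of the design. In particular, identification of a permanent effect relies on (4) holding over the whole period, which may be less credible than it is over a short risk window. We have also assumed a common observation period and a rare first event, so subject-specific periods and recurrent events are not covered. Finally, Theorem 3 is asymptotic at each fixed distribution. Finite-sample performance will depend on $K$ and on which features of the history come first in $\mathcal C$. Proposition 1 suggests placing first those that predict $Z_t$.

## Appendix 1: A Completeness Lemma

Write $\mathcal F_t=\sigma(\bar A_t)$, and let $\mathcal F_{t-}$ be the $\sigma$-field generated by the $\mathcal F_u$ with $u<t$. Path space is Polish, so $L^2(\nu)$ is separable.

Each $M^\xi$ has an adapted version. To construct it, take increasing finite partitions that generate the Borel sets, condition $\xi$ on the cell containing $\bar A_t$, and pass to the upper limit.

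**Lemma 1.** *Let $\Lambda$ be any nonzero finite measure and let $\mathcal U$ be rich. Let $s\in L^2(\Lambda\otimes\nu)$ be adapted, with $E_\nu s_t=0$ for almost every $t$. Suppose that*
$$\int g_{uv}(t)\,E_\nu\{s_t1_C(\bar A_u)\}\,\Lambda(dt)=0\tag{12}$$
*for all $u<v$ in $\mathcal U$ and $C\in\mathcal C$. Then $s$ is an $L^2(\Lambda\otimes\nu)$ limit of processes $M^\xi$. If $s$ takes values in a compact interval, then $s=M^\xi$ almost everywhere for some $\xi$ with values in that interval.*

*Proof.* The times $u$ with $\Lambda[u,\tau]=0$ form a null interval. Removing them leaves $\mathcal U$ rich, so we assume that $\mathcal U$ contains none.

*Step 1: forecasts of $s_t$ do not depend on $t$.* Fix $u\in\mathcal U$ and $C\in\mathcal C$. Let $h(t)=E_\nu\{s_t1_C(\bar A_u)\}$, and let $\bar h$ be its $\Lambda$-average over $[u,\tau]$. Rearranging (12) gives
$$\int_{[v,\tau]}(h-\bar h)\,d\Lambda=0\tag{13}$$
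for all $v\in\mathcal U\cap[u,\tau]$.

We extend (13) to every $v\in[u,\tau]$. If $[v,\tau]$ misses $\mathcal U$, it is null. Otherwise let $v^*=\inf(\mathcal U\cap[v,\tau])$. The interval $[v,v^*)$ is null by richness. If $v^*\in\mathcal U$, then (13) follows. If not, $v^*$ is not an atom, and (13) follows by letting points of $\mathcal U$ decrease to $v^*$.

Hence $h=\bar h$ almost everywhere on $[u,\tau]$. Define
$$\xi_u=E_\nu\Big\{\frac1{\Lambda[u,\tau]}\int_{[u,\tau]}s_t\,\Lambda(dt)\ \Big|\ \mathcal F_u\Big\}\in L^2(\nu).$$
The sets $\mathcal U$ and $\mathcal C$ are countable, and $\mathcal C$ is a generating algebra. So for all $t$ outside one null set,
$$E_\nu(s_t\mid\mathcal F_u)=\xi_u\quad\text{for all }u\in\mathcal U\text{ with }u\le t.\tag{14}$$
For $u<w$ in $\mathcal U$, applying (14) at some $t\ge w$ gives $E_\nu(\xi_w\mid\mathcal F_u)=\xi_u$.

*Step 2: these forecasts determine $s_t$.* We claim that almost every $t\notin\mathcal U$ has two properties: it is a limit from the left of points of $\mathcal U$, and $L^2(\mathcal F_t)=L^2(\mathcal F_{t-})$.

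For the first, consider the times $t$ with $\Lambda(t-\eta,t]=0$ for some $\eta>0$. They form a null set, because a union of nondegenerate intervals is the union of countably many of them. Any other $t\notin\mathcal U$ is not an atom. Every interval $(t-\eta,t)$ then has positive measure and meets $\mathcal U$.

For the second, the spaces $L^2(\mathcal F_t)\ominus L^2(\mathcal F_{t-})$ are mutually orthogonal. By separability only countably many are nonzero, and a countable set disjoint from $\mathcal U$ is null.

Now fix $w\in\mathcal U$. For almost every $t\le w$, the $\mathcal F_t$-measurable variables $s_t$ and $E_\nu(\xi_w\mid\mathcal F_t)$ have the same conditional expectation given $\mathcal F_u$, for each $u\in\mathcal U$ with $u\le t$. They are therefore equal. For $t\in\mathcal U$, take $u=t$. For other $t$, use the claim and martingale convergence.

For almost every $t>w$, (14) gives $E_\nu(\xi_w\mid\mathcal F_t)=\xi_w=E_\nu(s_t\mid\mathcal F_w)$. Consequently
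$$\int E_\nu\{s_t-E_\nu(\xi_w\mid\mathcal F_t)\}^2\,\Lambda(dt)\le\int_{(w,\tau]}E_\nu s_t^2\,\Lambda(dt).\tag{15}$$

*Step 3: passage to the limit.* Choose $w_k\in\mathcal U$ increasing to $\sup\mathcal U$, with $w_k=\sup\mathcal U$ if the supremum is attained. The interval $\bigcap_k(w_k,\tau]$ misses $\mathcal U$ and is null. The right side of (15) therefore tends to zero. Truncating each $\xi_{w_k}$ proves the first assertion.

If $s$ takes values in a compact interval, so does the martingale sequence $\xi_{w_k}$. It converges in $L^2(\nu)$, and its limit $\xi$ satisfies $s=M^\xi$ by (15). ∎

## Appendix 2: Proofs of Theorem 1 and Theorem 2

**Proof of Theorem 1.** Applying (8) to the representation $P_{b,\Lambda^*,\nu^*}$ shows that (i) implies (ii).

Let $\ell_t$ be the process in (iii), and put
$$\Lambda^*(dt)=E_\nu e^{(\beta-b)'X_t}\,\Lambda(dt).$$
This measure is equivalent to $\Lambda$. Weighting (6) by $e^{-b'X}$ gives the measure $\ell_t\,\nu(da)\Lambda^*(dt)$. Let $g^*_{uv}$ be defined from $\Lambda^*$. Since $\int g^*_{uv}\,d\Lambda^*=0$,
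$$m_{uvC}(b)=\int g^*_{uv}(t)\,E_\nu\{(\ell_t-1)1_C(\bar A_u)\}\,\Lambda^*(dt).$$
Under (iii), the inner expectation is constant for almost all $t\ge u$, which gives (ii).

Under (ii), apply Lemma 1 with $\Lambda^*$ to $s=\ell-1$. The process $\ell$ is bounded and bounded away from zero, so $\ell=M^\xi$ for a bounded positive $\xi$ of mean one. This is (iii). Moreover, with $\nu^*(da)=\xi(a)\nu(da)$ we have $P=P_{b,\Lambda^*,\nu^*}$, which is (i). ∎

**Proof of Theorem 2.** (i) Since $X$ is bounded, the norms of $L^2(P)$ and $L^2(\Lambda\otimes\nu)$ are equivalent on adapted processes. For $s\in L^2(P)$, equations (6) and (10) give
$$E(\psi_{uvC}\,s)=\int g_{uv}(t)\,E_\nu\{(s_t-E_\nu s_t)1_C(\bar A_u)\}\,\Lambda(dt).\tag{16}$$
If $s=a+M^\xi$, the inner expectation is constant for $t\ge u$, so (16) vanishes. Conversely, if (16) always vanishes, Lemma 1 shows that $s_t-E_\nu s_t$ belongs to $\mathcal T$. The function $t\mapsto E_\nu s_t$ also belongs to $\mathcal T$. Thus $\mathcal T$ is exactly the orthogonal complement of the functions (10).

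(ii) Take $y\in\mathbb R^d$ and bounded $a,\xi$ with $E_\nu\xi=0$. Consider the submodel with parameters
$$\beta+\theta y,\qquad z_\theta(1+\theta a)\Lambda,\qquad(1+\theta\xi)\nu,$$
where $z_\theta$ normalizes (6). Its density with respect to $P$ is
$$z_\theta\, e^{\theta y'X}\{1+\theta a(T)\}(1+\theta M_T^\xi).$$
Its score is $y'X+a(T)+M^\xi_T$, minus its mean. These scores form a linear space whose closure contains the components of $S$.

For each such score $q$ we have $E(Sq)=\mathcal Iy$. So $\mathcal I^{-1}S$ is the efficient influence function relative to this space. The convolution theorem (van der Vaart, 1998, Theorem 25.20) states that, for a linear tangent space, every regular limit distribution has as a convolution factor the centered normal law with the covariance of the efficient influence function. Here that covariance is $\mathcal I^{-1}$.

(iii) We have $y'\mathcal Iy=0$ exactly when $y'X\in\mathcal T$. By (16) and the bounded case of Lemma 1, this is equivalent to the stated martingale property.

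Suppose it holds for some $y\ne0$. The submodels above can then move $\beta$ in direction $y$ with scores of arbitrarily small norm. By local asymptotic normality, the limiting total variation distance between samples at $\theta=0$ and $\theta=n^{-1/2}$ can be made arbitrarily small. The limit distribution of a regular estimator would then equal its own translate by $y$, which is impossible. ∎

## Appendix 3: Proof of Theorem 3

Regard the set-aside times as the start of an infinite independent sample of event times, independent of the other cases. This sample is almost surely rich. Indeed, the distribution of $T$ is equivalent to $\Lambda$, and every interval of positive measure contains an atom or a rational interval of positive measure. There are only countably many of these.

We condition on the infinite sample. The resulting statements about convergence in probability then hold unconditionally by dominated convergence. Write $m_k$ and $\psi_k$ for (7) and (10) in the $k$th comparison. Constants $C$ do not depend on $k$, $K$ or $n$, and $|\cdot|$ denotes the Euclidean or operator norm.

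*Step 1: sampling errors.* Consider the four averages $\hat\mu_r,\hat\phi_r$ of the $k$th comparison, together with their first derivatives. Let $e_k$ be the largest deviation of any of them from its expectation, over $b\in B$.

Expand $e^{-b'X}$ in its power series. For a multi-index $j$ and an indicator $J$, the centered average $(\mathbb P_n-P)(X^jJ)$ has $L^2$ norm at most $C^{|j|}n^{-1/2}$. Summing with the coefficients $\sup_B|b^j|/j!$ gives $Ee_k^2\le C/n$. Hence
$$\sum_{k\le K}2^{-k}e_k^2=O_p(1/n),\qquad \sum_{k\le K}e_k^2=O_p(K/n).\tag{17}$$
Also $\sup_B|\hat m_k-m_k|\le Ce_k$.

*Step 2: the pilot estimate.* Differentiating (7) gives $\nabla m_k(\beta)=-E(\psi_kX)$. These vectors span $\mathbb R^d$. Otherwise Theorem 2(i) would put $y'X$ in $\mathcal T$ for some $y\neq0$, and $\mathcal I$ would be singular. So finitely many $m_k$ have joint norm at least a positive multiple of $|b-\beta|$ on an open neighborhood of $\beta$.

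By Theorem 1, the open sets $\{m_k\neq0\}$ cover the compact remainder of $B$. Taking a finite subcover, we obtain $K_0$ and $c>0$ with
$$\sum_{k\le K_0}2^{-k}m_k(b)^2\ge c\,|b-\beta|^2\quad\text{for all }b\in B.$$
The sample criterion at $\tilde\beta$ is at most its value at $\beta$, which is $O_p(1/n)$. By (17), the population criterion at $\tilde\beta$ is also $O_p(1/n)$. Therefore $\tilde\beta-\beta=O_p(n^{-1/2})$.

*Step 3: the population weights.* Let $\psi=(\psi_1,\dots,\psi_K)'$, and put
$$\Sigma=E\psi\psi',\qquad D=E\psi X',\qquad W=(\Sigma+K^{-1}\mathrm{Id})^{-1}D,\qquad S_K=W'\psi.$$
Since $\psi\perp\mathcal T$, we also have $D=E\psi S'$. The $j$th column of $W$ therefore minimizes
$$E(S_j-w'\psi)^2+|w|^2/K.$$
Comparison with $w=0$ gives $|W|\le C\sqrt K$. By Theorem 2(i), a fixed finite combination of the $\psi_k$ approximates the component $S_j$ as closely as we wish, and its penalty tends to zero. Hence $S_K\to S$ in $L^2(P)$, and
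$$\mathcal I_K:=W'D=E(S_KX')\to E(SX')=\mathcal I.$$

*Step 4: the estimated weights.* The functions $\hat\psi_k$ and $\psi_k$ are uniformly bounded, and
$$\sup|\hat\psi_k-\psi_k|\le C(e_k+|\tilde\beta-\beta|).$$
Summing squared entries and using (17) gives
$$|\hat\Sigma-\Sigma|=O_p(K/\sqrt n),\qquad|\hat D-D|=O_p(\sqrt{K/n}).$$
Because $\hat\Sigma$ is positive semidefinite, $(\hat\Sigma+K^{-1}\mathrm{Id})^{-1}$ has norm at most $K$. Thus
$$\hat W-W=(\hat\Sigma+K^{-1}\mathrm{Id})^{-1}\{\hat D-D-(\hat\Sigma-\Sigma)W\}=O_p(K^{5/2}/\sqrt n).$$
Since $|\hat D|\le C\sqrt K$, it follows that $\hat{\mathcal I}-\mathcal I_K=O_p(K^3/\sqrt n)=o_p(1)$.

*Step 5: the update.* Expanding the products in $\hat m_k$ gives $\hat m_k(\beta)=\mathbb P_n\psi_k+O(e_k^2)$. Taylor's theorem then yields
$$\hat m(\tilde\beta)=\mathbb P_n\psi-D(\tilde\beta-\beta)+\Delta,\qquad|\Delta_k|\le C(e_k^2+|\tilde\beta-\beta|^2).$$
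So $|\Delta|=O_p(K/n)$ and $|\hat m(\tilde\beta)|=O_p(\sqrt{K/n})$. Combining this with Steps 3 and 4,
$$\hat W'\hat m(\tilde\beta)=\mathbb P_nS_K-\mathcal I_K(\tilde\beta-\beta)+O_p(K^3/n).$$
The last term is $o_p(n^{-1/2})$. So is $\mathbb P_n(S_K-S)$, because $S_K-S$ has mean zero and vanishing variance. Substitution in (11) gives
$$\hat\beta-\beta=\mathcal I^{-1}\mathbb P_nS+o_p(n^{-1/2}).$$

*Step 6: regularity.* Take any submodel that is differentiable in quadratic mean, with score $q$ and parameter $\beta+\theta y+o(\theta)$. Identity (8) holds along the submodel and has a bounded kernel. Differentiating it gives $E\{\psi_k(q-y'X)\}=0$ for every $k$. By Theorem 2(i), $E(Sq)=\mathcal Iy$.

Le Cam's third lemma now shows that, at $\theta=n^{-1/2}$, the limit distribution of $\sqrt n(\hat\beta-\beta)$ shifts by exactly $y$. The $K+1=o(n)$ set-aside cases contribute $o_p(1)$ to the log likelihood ratio. This proves regularity. ∎

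## Appendix 4: Proofs for Section 5

**Proof of Corollary 1.** Put $p_t=E_\nu X_t$. By Theorem 2, $\mathcal I=0$ exactly when $X_t-p_t$ is a martingale. By Theorem 1, a value $b\neq\beta$ is compatible exactly when $(1+cX_t)/(1+cp_t)$ is a martingale, where $c=e^{\beta-b}-1\ne0$.

Suppose that one of these processes, denoted $Y$, is a martingale, and take $s<t$ outside the null set. The two possible values of $Y_t$ are the endpoints of an interval $H_t$. In the first case these intervals are translates of one another. In the second they are positive multiples of one interval in $(0,\infty)$. In either case $H_s\subseteq H_t$ forces $H_s=H_t$.

If $X_s$ is not constant, then $Y_s=E_\nu(Y_t\mid\mathcal F_s)$ attains both endpoints of $H_s$. Hence $H_s=H_t$. A conditional mean can equal an endpoint only if the variable itself does, so $X_t=X_s$.

If $X_s$ is constant, then so is $E_\nu(X_t\mid\mathcal F_s)$. For a binary variable this means independence. The exposure is therefore frozen.

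Conversely, suppose the exposure is frozen, and ignore the null set of times. If $X_t$ is never random, both processes are constant. Otherwise let $\xi$ be the common value of $Y_t$ at the times when $X_t$ is random. Every other time $s$ precedes these, so $\xi$ is independent of $\mathcal F_s$ and $Y_s=E_\nu\xi$. Thus $Y=M^\xi$ for both processes and for every $b$. ∎

**Proof of Proposition 1.** For an atomless probability measure $\Lambda$, define operators on $L^2(\Lambda)$ by
$$(Lh)_t=h_t-\int_0^t\frac{h_s\,\Lambda(ds)}{\Lambda[s,\tau]},\qquad(Rh)_t=h_t-\frac{\int_{(t,\tau]}h\,d\Lambda}{\Lambda(t,\tau]}.$$
The operator $L$ is an isometry, $R$ is its adjoint, and $LRh=h-\int h\,d\Lambda$ (Ritov and Wellner, 1988; Efron and Johnstone, 1990).

Apply these operators path by path. For adapted square integrable $z$ and $s$, the process $Lz$ is adapted and
$$E(Lz\cdot s)=\int E_\nu\big[z_t\,E_\nu\{(Rs)_t\mid\mathcal F_t\}\big]\Lambda(dt).$$
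For $s=a+M^\xi$, the inner conditional expectation is the nonrandom quantity $(Ra)_t$. Hence $LZ^\circ\perp\mathcal T$.

For $s=X$, it equals $Z_t$. By isometry, $X-LZ^\circ$ is then orthogonal to $Lz$ whenever $z$ is adapted and $E_\nu z_t=0$.

Each function (10) has this form, with
$$z_t=\{1_C(\bar A_u)-\nu(\bar A_u\in C)\}(Rg_{uv})_t.$$
This process is adapted because $(Rg_{uv})_t=0$ for $t<u$. By Theorem 2(i), $X-LZ^\circ\in\mathcal T$. Thus $S=LZ^\circ$, and isometry gives the formula for $\mathcal I$. ∎

**Proof of Proposition 2.** By (9), it suffices to show that $Q(Y)$ is the minimum of $E_\nu\sum_tw_t(Y_t-M_t)^2$ over square integrable martingale sequences $M$.

The conditional Cauchy–Schwarz inequality gives
$$E_t\{c_{t+1}(M_{t+1}-r_{t+1})^2\}\ge\gamma_t(M_t-E_tr_{t+1})^2.$$
Equality holds for
$$M_{t+1}=r_{t+1}+\gamma_t(M_t-E_tr_{t+1})/c_{t+1},$$
which has conditional mean $M_t$. Completing the square gives
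$$w_t(Y_t-M_t)^2+\gamma_t(M_t-E_tr_{t+1})^2=c_t(M_t-r_t)^2+\frac{w_t\gamma_t}{c_t}(Y_t-E_tr_{t+1})^2.$$
By backward induction, the minimum for a given $M_1$ is $E_\nu\{c_1(M_1-r_1)^2\}+Q(Y)$. Take $M_1=r_1$. ∎
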